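\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}

\title{Sharp rates of periodic homogenization for convex Hamilton--Jacobi equations, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex Hamilton--Jacobi equations with period $\eps$ and viscosity $\mu$. For locally uniformly convex Hamiltonians we show that the solution lies within $C(\eps+\mu\log(2+t/\mu))$ of the solution of a first-order effective problem. The constant depends neither on $\mu/\eps$ nor on the ellipticity of the diffusion, and both terms are needed. For $\mu=\eps^\sigma$ this gives the optimal rate for every $\sigma>0$, including $O(\eps|\log\eps|)$ for degenerate diffusions at $\sigma=1$. For $\sigma>1$ and Hamiltonians that are $q$-convex in the momentum and have regularity of order $\alpha\le2$ in space, the optimal rate is $O(\eps^{\min\{\kappa(\sigma-1),1\}})$, where $1/\kappa=1+1/\alpha-1/q$. The known rate for Tonelli Hamiltonians is the endpoint $q=\alpha=2$.
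\end{abstract}

\maketitle

\section{Introduction}

For $\eps>0$ and $\nu\ge0$, consider the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_tu_\eps+H(x/\eps,Du_\eps)=\eps\nu\tr\big(A(x/\eps)D^2u_\eps\big),\quad (x,t)\in\R^n\times(0,\infty),\\
&u_\eps(x,0)=\varphi(x).
\end{aligned}
\right.
\end{equation}
The datum $\varphi$ is $K$-Lipschitz and may be unbounded. The matrix $A=\Sigma\Sigma^T$ satisfies $0\le A\le I$, and $\Sigma$ is Lipschitz and $\Z^n$-periodic. We write $\mu:=\eps\nu$ for the viscosity coefficient. The model case is $A=I$ and $\nu=\eps^{\sigma-1}$, where the right-hand side is $\eps^\sigma\Delta u_\eps$. Our standing assumption is:
\begin{itemize}
\item[$(\cH_1)$] $H\in C(\T^n\times\R^n)$, and $H(y,p)$ is convex and coercive in $p$, uniformly in $y$.
\end{itemize}
Let $\ol H_\nu(p)$ be the constant for which the cell problem
\begin{equation}\label{eq:cell}
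H(y,p+Dv)=\ol H_\nu(p)+\nu\tr\big(A(y)D^2v\big),\quad y\in\T^n,
\end{equation}
has a solution, and put $\ol H_\infty(p):=\int_{\T^n}H(y,p)\,dy$. For $\nu\in[0,\infty]$, let $u^\nu$ solve
\begin{equation}\label{eq:eff}
\partial_tu^\nu+\ol H_\nu(Du^\nu)=0,\qquad u^\nu(\cdot,0)=\varphi.
\end{equation}
In the model case, the limit of $u_\eps$ is $u^0$ if $\sigma>1$, $u^1$ if $\sigma=1$, and $u^\infty$ if $0<\sigma<1$; see \cite{HI}. We estimate $u_\eps-u^\nu$ uniformly in $\nu$, and deduce the optimal rates in the three regimes from this one estimate.

Without viscosity, the rate $O(\eps^{1/3})$ of \cite{CDI} was improved for convex Hamiltonians to the optimal $O(\eps)$ by Tran and Yu \cite{TY}, using an argument of Burago \cite{Bur}. Without oscillations, the optimal vanishing viscosity rate for uniformly convex Hamiltonians is $O(\mu|\log\mu|)$ \cite{CD,CG}. Early rates for the joint limit are in \cite{CCM}.

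The work closest to ours is that of Liu, Wang and Zhang \cite{LWZ}. For $\sigma>1$ they prove the rate $O(\eps^{\min\{\sigma-1,1\}})$ for $C^2$ Tonelli Hamiltonians that satisfy a growth condition of Bernstein type. They ask whether less regularity is enough \cite[Remark 1.3(iv)]{LWZ}. They also report optimal rates for $\sigma<1$ without convexity, obtained in a companion preprint. For the same class of Tonelli Hamiltonians, Tu and Zhang \cite{TZ} had shown that $\ol H_\nu-\ol H_0=O(\nu)$.

For $\sigma=1$ and $A=I$, the optimal rate without convexity is $O(\sqrt\eps)$ \cite{QSTY}. Liu, Tran and Yu \cite{LTY} obtained $O(\eps|\log\eps|)$ for $\frac12|p|^2+V(y)$. They asked about other strictly convex Hamiltonians, and about general diffusions, including degenerate ones. Qin \cite{Qin} extended this rate to a class of $C^3$ Hamiltonians with positive definite Hessian in $p$; we know that work only through the accounts in \cite{CCCPQ,LWZ}. Calderon, Chen, Chen, Park and Qi \cite{CCCPQ} settled the case $|p|^m/m+V(y)$. These results concern a fixed $\nu>0$. Their arguments use heat kernel bounds or the regular dependence of the correctors on $p$, and in general neither survives when $\nu\to0$ or $A$ degenerates.

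\subsection{Main result}
Let $q\in[2,\infty]$ and $\alpha\in(0,2]$. We measure convexity and spatial regularity by two one-sided conditions.
\begin{itemize}
\item[$(\cH_2)$] For every $R$ there is $\theta>0$ such that, for each $y$ and $|p|\le R$, some vector $\mathbf b$ satisfies
\[
H(y,p')\ge H(y,p)+\mathbf b\cdot(p'-p)+\theta|p'-p|^q\quad\text{for all }|p'|\le R.
\]
\item[$(\cH_3)$] For every $R$ there are $\theta,\Lambda>0$ such that, for each $y$ and $|p|\le R$, some vectors $\mathbf a,\mathbf b$ satisfy
\[
H(y',p')\ge H(y,p)+\mathbf a\cdot(y'-y)+\mathbf b\cdot(p'-p)+\theta|p'-p|^q-\Lambda|y'-y|^\alpha
\]
for all $|y'-y|\le1$ and $|p'|\le R$.
\end{itemize}
For $q=\infty$, all $q$-th powers are read as $0$ and $\theta=1$, so that $(\cH_2)$ is plain convexity. For $q=2$ it is local uniform convexity. Clearly $(\cH_3)$ implies $(\cH_2)$. Conversely, by Taylor's formula and Young's inequality, $(\cH_2)$ implies $(\cH_3)$ in each of the following cases:
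\begin{itemize}
\item $\alpha\le1$, and $H$ is $\alpha$-H\"older in $y$, locally uniformly in $p$;
\item $q=\alpha=2$, and $H\in C^{1,1}_{\rm loc}$ (this includes all Tonelli Hamiltonians);
\item $H=F(p)+V(y)$, where $\alpha>1$ and $V\in C^{1,\alpha-1}$, or $\alpha=2$ and $V$ is semiconvex.
\end{itemize}
With $1/q'=1-1/q$, we set
\[
\beta:=\frac{q'}2\in\Big[\frac12,1\Big],\qquad \kappa:=\Big(\frac1\alpha+\frac1{q'}\Big)^{-1}\in(0,1].
\]

To solve \eqref{eq:main} we need a gradient bound. We call $\nu$ \emph{admissible} in either of two cases.
\begin{itemize}
\item[(a)] $A=I$, and $\nu\le\nu_0$ or $\nu\ge1/\nu_0$. Here $\nu_0=\nu_0(H,n,K)\in(0,1)$ is given by Proposition \ref{prop:grad}.
\item[(b)] $\nu\le1$; $H$ is locally Lipschitz, with $H^2+(n+1)D_yH\cdot p\ge0$ a.e.\ for large $|p|$; and either $A=I$ or $H$ is superlinear in $p$.
\end{itemize}
Case (a) places no further condition on $H$. It covers the model case for every $\sigma\ne1$ and all small $\eps$. Case (b) contains the setting of \cite[Theorem 1.1]{LWZ}, after reversing time. Throughout, $u_\eps$ is the unique viscosity solution for which $u_\eps-\varphi$ is bounded on bounded time intervals, and $\|\cdot\|$ is the norm of $L^\infty(\R^n)$.

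\begin{thm}[Uniform estimate]\label{thm:unif}
Assume $(\cH_1)$ and $(\cH_2)$ with $q=2$. There is $C=C(H,\Sigma,n,K)$ such that, for all $\eps>0$, all admissible $\nu$ and all $t\ge0$,
\begin{equation}\label{eq:unif2}
\|u_\eps(\cdot,t)-u^\nu(\cdot,t)\|\le C\big(\eps+\mu\log(2+t/\mu)\big).
\end{equation}
For general $q\in[2,\infty]$, the same holds with the right-hand side
\begin{equation}\label{eq:unifq}
C\Big(\eps+\mu+t^{1-\beta}\big[\mu\log(2+t/\mu)\big]^\beta\Big).
\end{equation}
The terms containing $\mu$ are read as $0$ when $\mu=0$.
\end{thm}

Thus, for $q=2$, the error is at most the sum of the inviscid homogenization error and the vanishing viscosity error. Any further interaction between the two limits is contained in $\ol H_\nu$.

\begin{thm}[Rates]\label{thm:rates}
Assume $(\cH_1)$. Let $\eps\in(0,1)$, and let $\nu=\eps^{\sigma-1}$ be admissible. The following hold for all $t\ge0$, with $C$ independent of $\eps,\sigma,t$.
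\begin{itemize}
\item[(i)] If $\sigma>1$ and $(\cH_3)$ holds, then
\[
\|u_\eps(\cdot,t)-u^0(\cdot,t)\|\le C\big(\eps+t\,\eps^{\kappa(\sigma-1)}\big).
\]
\item[(ii)] If $\sigma=1$ and $(\cH_2)$ holds with $q=2$, then
\[
\|u_\eps(\cdot,t)-u^1(\cdot,t)\|\le C\eps\log(2+t/\eps).
\]
\item[(iii)] If $0<\sigma<1$ and $(\cH_2)$ holds with $q=2$, then
\[
\|u_\eps(\cdot,t)-u^\infty(\cdot,t)\|\le C\big(\eps^\sigma\log(2+t\eps^{-\sigma})+t\,\eps^{1-\sigma}\big).
\]
\end{itemize}
Moreover, if $\sigma>1$ and $(\cH_2)$ holds with $q=2$, then, uniformly for bounded $t$,
\begin{equation}\label{eq:exact}
\sup_{{\rm Lip}\,\varphi\le K}\|u_\eps(\cdot,t)-u^0(\cdot,t)\|=t\max_{|p|\le K}|\ol H_\nu(p)-\ol H_0(p)|+O(\eps).
\end{equation}
\end{thm}

Formula \eqref{eq:exact} determines the worst-case error for each individual Hamiltonian, even a merely continuous one. The next result shows that the rates cannot be improved.

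\begin{thm}[Optimality]\label{thm:opt}
Let $n\ge1$, $A=I$ and $\nu=\eps^{\sigma-1}$, and let $\eps$ be small.
\begin{itemize}
\item[(i)] Let $\sigma>1$, $q\in[2,\infty]$ and $\alpha\in(0,2]$. Take $\varphi=0$ and $H=F(p)-|\sin\pi y_1|^\alpha$, where $F(p)=|p|^q$ for $q<\infty$ and $F(p)=(|p|-1)_+$ for $q=\infty$. Then $(\cH_1)$ and $(\cH_3)$ hold, and for some $c>0$,
\[
\|u_\eps(\cdot,1)-u^0(\cdot,1)\|\ge c\,\eps^{\min\{\kappa(\sigma-1),1\}}.
\]
\item[(ii)] For each $\sigma\in(0,1]$ there are a smooth Tonelli Hamiltonian and a Lipschitz datum for which the error at $t=1$ is at least $c\,\eps|\log\eps|$ if $\sigma=1$, and at least $c(\eps^\sigma|\log\eps|+\eps^{1-\sigma})$ if $\sigma<1$.
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] Theorems \ref{thm:rates}(i) and \ref{thm:opt}(i) answer the regularity question of \cite{LWZ}. The rate $O(\eps^{\min\{\sigma-1,1\}})$ holds for uniformly convex $C^{1,1}$ Hamiltonians, with no Bernstein condition when $\eps$ is small. For $1<\sigma\le2$ it fails in every class $C^{1,\gamma}$ with $\gamma<1$. For Lipschitz, uniformly convex $H$ the optimal exponent is $\min\{\frac23(\sigma-1),1\}$.

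If $D^2\varphi$ is bounded, the barriers $\varphi\pm Ct$ allow one to replace $\eps$ by $\min\{t,\eps\}$ in the first term of Theorem \ref{thm:rates}(i), as in \cite{LWZ}. The constant then depends on $\|D^2\varphi\|$.
\item[(ii)] Theorem \ref{thm:rates}(ii) answers the question of \cite{LTY} on degenerate diffusions, for the superlinear, locally uniformly convex Hamiltonians in case (b). To our knowledge this is new. We claim no novelty for $\sigma=1$ with smooth $H$ and uniformly elliptic $A$, nor for the term $\eps^{1-\sigma}$ in (iii). For $\nu=0$, Theorem \ref{thm:unif} is the theorem of \cite{TY}.
\item[(iii)] Our example with $q=\infty$ and $\alpha=1$ is a variant of a one-dimensional example in \cite{LWZ}. It shows that the bound of \cite[Theorem 1.4]{LWZ} for general Lipschitz Hamiltonians is also sharp when $n\ge2$ and $1<\sigma\le5/3$.
\item[(iv)] For $q>2$, the factor $t^{1-\beta}\mu^\beta$ in \eqref{eq:unifq} is necessary \cite{CCCPQ,QSTY}, but we do not know whether the logarithm is. It can be removed in the cases treated in those papers. It has no effect on Theorem \ref{thm:rates}.
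\end{itemize}
\end{rmk}

We follow the curve cutting scheme of \cite{Bur,TY}. That scheme cuts a minimizing curve, and a viscous equation has none. Our substitute is Proposition \ref{prop:chain}, which produces a deterministic chain of points that is almost minimizing between \emph{every} pair of its times. The points are chosen one at a time so as to control an exponential potential, as in the method of pessimistic estimators \cite{Rag}. The only tools are the maximum principle and a soft minimum of solutions. A smoothed minimum of exact solutions is also used in \cite[Section 4]{CCCPQ}, as a lower barrier.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} reduces Theorem \ref{thm:unif} to a statement about classical solutions. Section \ref{s3} proves Theorems \ref{thm:unif} and \ref{thm:rates}, and Section \ref{s4} proves Theorem \ref{thm:opt}. The gradient estimate is proved in Appendix \ref{app}.

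\section{Preliminary and setting}\label{s2}

\subsection{Gradient estimate}
For $\eps=1$, problem \eqref{eq:main} reads
\begin{equation}\label{eq:w}
\partial_tw+\cF[w]=0,\quad w(\cdot,0)=g,\qquad \cF[w]:=H(y,Dw)-\nu\tr\big(A(y)D^2w\big).
\end{equation}
Fix $c_n\ge1$ such that mollifying a $K$-Lipschitz function at scale $r$ gives a Hessian bounded by $c_nK/r$. We call $g$ \emph{regular} if it is smooth, $|Dg|\le K$ and $|D^2g|\le c_nK$. Every $K$-Lipschitz function is within distance $K$ of a regular one. We write $B_R$ for the closed ball $\{|p|\le R\}$.

\begin{prop}\label{prop:grad}
Assume $(\cH_1)$. There are $\nu_0(H,n,K)\in(0,1)$ and $M(H,\Sigma,n,K)\ge K$ such that the following hold for every admissible $\nu$.
\begin{itemize}
\item[(1)] Let $g$ be $K$-Lipschitz in case (a), and regular in case (b). Then \eqref{eq:w} has a solution with $|Dw|\le M$.
\item[(2)] For $p\in B_K$, problem \eqref{eq:cell} has a solution with $|p+Dv|\le M$.
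\end{itemize}
Moreover, (1) and (2) hold, with classical solutions, along a sequence $(H^j,A^j,\nu_j)\to(H,A,\nu)$. Here $H^j$ is a mollification of $H$, the matrices $0<A^j\le I$ are smooth and uniformly Lipschitz, and $\nu_j>0$, with $\nu_j=\nu$ if $\nu>0$.
\end{prop}

We use the standard comparison principle for \eqref{eq:w} when one of the two functions is Lipschitz in $y$ \cite{CIL}. It needs no growth condition on $H$, because the gradients in the doubling of variables stay bounded. It gives uniqueness of $\ol H_\nu(p)$. The proof of Proposition \ref{prop:grad} in case (b) also gives a Lipschitz solution whenever $Dg$ and $D^2g$ are bounded. Uniform approximation of the datum therefore yields existence, uniqueness and comparison for all $K$-Lipschitz data.

By the maximum principle applied to the smooth cell problems, their effective Hamiltonians are convex and uniformly Lipschitz on $B_K$. By stability they converge uniformly on $B_K$ to $\ol H_\nu$. Only these values of $\ol H_\nu$ enter \eqref{eq:eff}, and the Hopf--Lax formula takes the form
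\begin{equation}\label{eq:HL}
u^\nu(x,t)=\inf_{y\in\R^n}\Big\{\varphi(y)+\max_{p\in B_K}\big(p\cdot(x-y)-t\ol H_\nu(p)\big)\Big\}.
\end{equation}
Indeed, one may restrict to $p\in B_K$ because inf-convolution with $K|\cdot|$ does not change $\varphi$. In particular,
\begin{equation}\label{eq:stab}
\|u^\nu(\cdot,t)-u^{\nu'}(\cdot,t)\|\le t\max_{B_K}|\ol H_\nu-\ol H_{\nu'}|,
\end{equation}
with equality for a suitable linear $\varphi$.

\subsection{Mollification and rescaling}
Let $P,Y$ be random vectors with $|P|\le M$ and $|Y-\E Y|\le1$. Taking $R=M+1$ in $(\cH_2)$ and $(\cH_3)$ gives, respectively,
\begin{align}
\E H(y,P)&\ge H(y,\E P)+\theta\,\E|P-\E P|^q,\label{eq:J2}\\
\E H(Y,P)&\ge H(\E Y,\E P)+\theta\,\E|P-\E P|^q-\Lambda\,\E|Y-\E Y|^\alpha.\label{eq:J3}
\end{align}
Both inequalities pass to the mollifications $H^j$ with the same constants. We will prove the following statement in Section \ref{s3}.

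\begin{thm}\label{thm:smooth}
Let $H$ and $A$ be smooth and $\Z^n$-periodic in $y$, with $0<A\le I$, and let $0<\nu\le1$. Assume that \eqref{eq:J2} holds, that \eqref{eq:cell} is solvable for $p\in B_K$, and that \eqref{eq:w} has a classical solution with $|Dw|\le M$ for every regular $g$. For such $g$, let $\ol w$ be given by \eqref{eq:HL} with $\varphi=g$. Then
\[
\|w(\cdot,t)-\ol w(\cdot,t)\|\le CE(t),\qquad E(t):=1+t^{1-\beta}\big[\nu\log(2+t)\big]^\beta.
\]
The constant $C$ depends only on $n,K,M,q,\theta$ and $B:=\max_{\T^n\times B_M}(|H|+|D_pH|)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:unif} from Theorem \ref{thm:smooth}]
Put $\ell=\max\{1,\lceil\nu\rceil\}$ and $h=\eps\ell$, so that $\mu\le h\le\eps+\mu$. The function $w(y,s)=u_\eps(hy,hs)/h$ solves \eqref{eq:w} with coefficients $H(\ell y,p)$ and $A(\ell y)$, and with viscosity $\nu/\ell=\mu/h\le1$. These coefficients are $\Z^n$-periodic. The constants $M,\theta,B$ and the effective Hamiltonian are unchanged. Note that $\ell>1$ occurs only in case (a), where the gradient bound holds for all $K$-Lipschitz data.

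Replace the datum of $w$ by a regular one. This changes $w$ and $\ol w$ by at most $K$. Apply Theorem \ref{thm:smooth} to the rescaled approximations from Proposition \ref{prop:grad}; by convexity, their constants $B$ are uniformly bounded. Let $j\to\infty$, using stability and uniqueness. Scaling back gives
\[
\|u_\eps(\cdot,t)-u^\nu(\cdot,t)\|\le C\Big(h+t^{1-\beta}\big[\mu\log(2+t/h)\big]^\beta\Big).
\]
This implies \eqref{eq:unifq}. For $q=2$ we have $\beta=1$, which gives \eqref{eq:unif2}.
\end{proof}

\section{Convergence rates}\label{s3}

In Subsections \ref{s31}--\ref{s33} we work in the setting of Theorem \ref{thm:smooth}, and $C$ depends only on the quantities listed there. Every solution $w$ with a regular datum $g$ satisfies
\begin{equation}\label{eq:basic}
|Dw|\le M,\qquad|\partial_tw|\le C,\qquad|w(y,t)-w(y',t)|\le K|y-y'|+C.
\end{equation}
The second bound follows by comparison with $g\pm Ct$ and with time translates of $w$. For the third, comparison gives $w(y+z,t)\le w(y,t)+K|z|$ for $z\in\Z^n$, and we combine this with the first bound.

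Let $m$ be the solution with the regular datum $g_0(y)=K\sqrt{1+|y|^2}$. It plays the role of the minimal action. We regard $m$ as a function of $\xi=(y,t)\in\R^n\times[0,\infty)$.

\subsection{Upper bound}\label{s31}

\begin{lem}\label{lem:upper}
Let $w$ be a solution with a regular datum. For all $x,y\in\R^n$ and $s,t\ge0$,
\[
w(x,s+t)\le w(y,s)+m(x-y,t)+C.
\]
\end{lem}

\begin{proof}
Let $z\in\Z^n$ be closest to $y$. By \eqref{eq:basic}, $w(\cdot,s)\le w(y,s)+g_0(\cdot-z)+C$. Since $m(\cdot-z,\cdot)$ is a solution, comparison gives $w(x,s+t)\le w(y,s)+m(x-z,t)+C$. Replacing $z$ by $y$ costs at most $M\sqrt n$.
\end{proof}

Taking $w=m$, we obtain
\begin{equation}\label{eq:sub}
m(\xi+\xi')\le m(\xi)+m(\xi')+C.
\end{equation}
By Fekete's lemma, the limit $\ol m(\xi):=\lim_{r\to\infty}m(r\xi)/r$ exists, and
\begin{equation}\label{eq:mlow}
\ol m\le m+C.
\end{equation}
The function $\ol m$ is subadditive and positively homogeneous, hence convex. By \eqref{eq:basic} it is $K$-Lipschitz in $y$ and $C$-Lipschitz in $t$. Also $\ol m(y,0)=K|y|$.

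\subsection{Lower bound}
The next lemma is the only place in the proof of Theorem \ref{thm:smooth} where \eqref{eq:J2} is used.

\begin{lem}[Soft minimum]\label{lem:soft}
Let $w_1,\dots,w_N$ be classical solutions with $|Dw_j|\le M$, and let $\lambda,c_1,\dots,c_N>0$. Then $\Psi:=-\lambda\log\sum_jc_je^{-w_j/\lambda}$ satisfies $|D\Psi|\le M$ and
\[
\partial_t\Psi+\cF[\Psi]\le\eta(\lambda):=\max_{0\le r\le2M}\Big(\frac\nu\lambda r^2-\theta r^q\Big).
\]
\end{lem}

\begin{proof}
Put $\pi_j=c_je^{(\Psi-w_j)/\lambda}$, so that $\sum\pi_j=1$. Put $p_j=Dw_j$ and $\bar p=\sum\pi_jp_j$. Then $\partial_t\Psi=\sum\pi_j\partial_tw_j$, $D\Psi=\bar p$, and
\[
D^2\Psi=\sum_j\pi_jD^2w_j-\frac1\lambda\sum_j\pi_j(p_j-\bar p)\otimes(p_j-\bar p).
\]
Using the equations for the $w_j$, then $A\le I$ and \eqref{eq:J2}, we get
\begin{align*}
\partial_t\Psi+\cF[\Psi]&=H(y,\bar p)-\sum_j\pi_jH(y,p_j)+\frac\nu\lambda\sum_j\pi_jA(p_j-\bar p)\cdot(p_j-\bar p)\\
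&\le\sum_j\pi_j\Big(\frac\nu\lambda|p_j-\bar p|^2-\theta|p_j-\bar p|^q\Big)\le\eta(\lambda).\qedhere
\end{align*}
\end{proof}

\begin{lem}[One step backward]\label{lem:step}
On $\R^n\times[k-1,k]$, let $w$ be a solution and let $\partial_t\Psi+\cF[\Psi]\le\eta$, where $|Dw|,|D\Psi|\le M$. For every $x\in\R^n$ and $T\ge1$ there is $x'$ with $|x'-x|_\infty\le T$ and
\[
(\Psi-w)(x,k)\le(\Psi-w)(x',k-1)+\eta+C/T.
\]
\end{lem}

\begin{proof}
The function $f=\Psi-w$ satisfies $\partial_tf-B|Df|-\nu\tr(AD^2f)\le\eta$. Put
\[
\phi(y,t)=e^{(B+1)(t-k+1)-T}\sum_{i=1}^n\big(e^{y_i-x_i}+e^{x_i-y_i}\big).
\]
Since $|D\phi|\le\phi$ and $\nu\tr(AD^2\phi)\le\phi$, we have $\partial_t\phi-B|D\phi|-\nu\tr(AD^2\phi)\ge0$.

Let $x'$ maximize $f(\cdot,k-1)$ on the cube $\{|y-x|_\infty\le T\}$. As $f$ is $2M$-Lipschitz in $y$,
\[
f(y,k-1)\le f(x',k-1)+2M\sum_i(|y_i-x_i|-T)_+\le f(x',k-1)+2M\phi(y,k-1).
\]
The function $f$ grows at most linearly, while $\phi$ grows exponentially. The maximum principle therefore gives $f(x,k)\le f(x',k-1)+\eta+4nMe^{B+1-T}$.
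\end{proof}

We can now construct the substitute for a minimizing curve.

\begin{prop}[Almost minimizing chain]\label{prop:chain}
Let $w$ be a solution with a regular datum, let $x\in\R^n$, and let $T\ge1$ be an integer. There are points $x_0,x_1,\dots,x_T=x$ such that, for all integers $0\le a<b\le T$,
\begin{equation}\label{eq:chain}
m(x_b-x_a,b-a)\le w(x_b,b)-w(x_a,a)+CE(T).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: parameters.} Put $L=\log(2+T)$ and $\lambda=\theta^{-1}\nu^\beta(T/L)^{1-\beta}$. Then $\nu/\lambda=\theta(\nu L/T)^{1-\beta}$, and we claim that
\[
\eta(\lambda)\le C(\nu L/T)^\beta.
\]
For $q=2$ we have $\eta(\lambda)=0$. For $2<q<\infty$, use $sr^2-r^q\le s^{q/(q-2)}$ and $(1-\beta)q/(q-2)=\beta$. For $q=\infty$, use $r\le2M$ and $\beta=1/2$.

Let $\eta'=\eta(\lambda)+C/T$, with $C$ from Lemma \ref{lem:step}. Then
\begin{equation}\label{eq:par}
\lambda L+T\eta'\le CE(T).
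\end{equation}

\emph{Step 2: the potential.} Put
\[
Z=\{z\in\Z^n:|z-x|_\infty\le T^2+1\},\qquad J_k=\{0,\dots,k\}\times Z,\qquad N=\#J_T.
\]
For $j=(a,z)$ and $s\ge a$, define $m_j(y,s)=m(y-z,s-a)$ and $d_j=m_j-w$. Each $m_j$ is a solution for $s>a$.

We choose the points backward, starting from $x_T=x$. Once $x_T,\dots,x_k$ are chosen, set
\[
P_k=\sum_{b=k}^T\sum_{j\in J_k}\exp\frac{d_j(x_b,b)-d_j(x_k,k)}\lambda .
\]
In particular $P_T=N$. If $k\ge1$, define on $\R^n\times[k-1,k]$
\[
Q(y,s)=\sum_{b=k}^T\sum_{j\in J_{k-1}}\exp\frac{d_j(x_b,b)-d_j(y,s)}\lambda .
\]
Then $Q=e^{-(\Psi-w)/\lambda}$, where
\[
\Psi=-\lambda\log\sum_{j\in J_{k-1}}c_je^{-m_j/\lambda},\qquad c_j=\sum_{b=k}^Te^{d_j(x_b,b)/\lambda}.
\]
By Lemmas \ref{lem:soft} and \ref{lem:step}, we can choose $x_{k-1}$ with $|x_{k-1}-x_k|_\infty\le T$ and
\[
Q(x_{k-1},k-1)\le e^{\eta'/\lambda}Q(x_k,k)\le e^{\eta'/\lambda}P_k.
\]
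The terms of $P_{k-1}$ with $b\ge k$ sum to $Q(x_{k-1},k-1)$, and each term with $b=k-1$ equals $1$. Hence $P_{k-1}\le e^{\eta'/\lambda}P_k+N$. By induction,
\begin{equation}\label{eq:Pk}
P_k\le(T+1)Ne^{T\eta'/\lambda}\qquad(0\le k\le T).
\end{equation}

\emph{Step 3: conclusion.} Fix $a<b$, and let $z\in\Z^n$ be closest to $x_a$. Since $|x_a-x|_\infty\le T^2$, we have $j=(a,z)\in J_a$. Keep only the term $(b,j)$ of $P_a$ in \eqref{eq:Pk}. Since $\log((T+1)N)\le CL$, estimate \eqref{eq:par} gives
\[
d_j(x_b,b)-d_j(x_a,a)\le CE(T).
\]
Finally, $m_j(x_a,a)=g_0(x_a-z)\le C$ and $m_j(x_b,b)\ge m(x_b-x_a,b-a)-C$. This proves \eqref{eq:chain}.
\end{proof}

\subsection{Curve cutting}\label{s33}
We use the following consequence of the Borsuk--Ulam theorem; see \cite{Bur} and the proof in \cite[Section 2.2]{TY}. For every continuous $\gamma:[0,T]\to\R^d$ there are $0=t_0\le\dots\le t_{d+1}=T$ and signs $s_i\in\{\pm1\}$ such that
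\begin{equation}\label{eq:BU}
\sum_{i=1}^{d+1}s_i\big(\gamma(t_i)-\gamma(t_{i-1})\big)=0.
\end{equation}

\begin{lem}\label{lem:cut}
For every $x\in\R^n$ and every integer $t\ge1$, we have $m(x,t)\le\ol m(x,t)+CE(t)$.
\end{lem}

\begin{proof}
We first show that, for all $x$ and all integers $T\ge1$,
\begin{equation}\label{eq:double}
2m(x/2,T/2)\le m(x,T)+CE(T).
\end{equation}
Take the chain of Proposition \ref{prop:chain} for $w=m$. Let $\gamma:[0,T]\to\R^{n+1}$ and $f:[0,T]\to\R$ be the piecewise affine functions with $\gamma(k)=(x_k,k)$ and $f(k)=m(x_k,k)$. We claim that, for all real $0\le a\le b\le T$,
\begin{equation}\label{eq:real}
m\big(\gamma(b)-\gamma(a)\big)\le f(b)-f(a)+CE(T).
\end{equation}
For integers $a<b$ this is \eqref{eq:chain}. Next let $a,b\in[k,k+1]$, and put $\tau=b-a$ and $\xi=\gamma(k+1)-\gamma(k)$. By \eqref{eq:basic}, $\big|m(y,s)-K|y|\big|\le C$ for all $y$ and $0\le s\le1$. Therefore
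\[
m(\tau\xi)\le\tau m(\xi)+C\le\tau\big(f(k+1)-f(k)\big)+CE(T),
\]
which is \eqref{eq:real} in this case. A general interval is a union of at most three intervals of these two kinds, so \eqref{eq:real} follows from \eqref{eq:sub}.

Apply \eqref{eq:BU} with $d=n+1$. For each of the two signs, the increments of $\gamma$ with that sign sum to $\frac12(x-x_0,T)$. Use \eqref{eq:sub} and \eqref{eq:real} on both groups, and add the results:
\[
2m\Big(\frac{x-x_0}2,\frac T2\Big)\le f(T)-f(0)+CE(T)\le m(x,T)-K|x_0|+CE(T).
\]
By \eqref{eq:basic}, the left-hand side is at least $2m(x/2,T/2)-K|x_0|-C$. This proves \eqref{eq:double}.

Iterating \eqref{eq:double} gives
\[
m(x,t)\le2^{-k}m(2^kx,2^kt)+C\sum_{i=1}^k2^{-i}E(2^it).
\]
Since $E(2^it)\le(1+i)2^{i/2}E(t)$, the lemma follows on letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $W(x,t)=\inf_y\{g(y)+\ol m(x-y,t)\}$, and let $t\ge1$ be an integer. Lemma \ref{lem:upper} with $s=0$ and Lemma \ref{lem:cut} give $w(x,t)\le W(x,t)+CE(t)$. Proposition \ref{prop:chain} with $a=0$ and $b=T=t$, together with \eqref{eq:mlow}, gives
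\[
w(x,t)\ge g(x_0)+m(x-x_0,t)-CE(t)\ge W(x,t)-CE(t).
\]
Both $w$ and $W$ are $C$-Lipschitz in $t$ and equal $g$ at $t=0$. Hence
\begin{equation}\label{eq:wW}
|w(x,t)-W(x,t)|\le CE(t)\qquad\text{for all }x\in\R^n,\ t\ge0.
\end{equation}

It remains to identify $\ol m$. Let $G$ be the Legendre transform of $\ol m(\cdot,1)$. For $p\in B_K$, take the regular datum $g(y)=p\cdot y$. Then $W=p\cdot x-tG(p)$. Comparison with the solution $p\cdot x+v(x)-t\ol H_\nu(p)$ shows that $w-p\cdot x+t\ol H_\nu(p)$ is bounded. Since $E(t)=o(t)$, estimate \eqref{eq:wW} forces $G=\ol H_\nu$ on $B_K$.

Outside $B_K$ we have $G=+\infty$, because $\ol m(\cdot,1)$ is $K$-Lipschitz. By convex duality and homogeneity,
\[
\ol m(y,t)=\max_{p\in B_K}\big(p\cdot y-t\ol H_\nu(p)\big).
\]
Thus $W=\ol w$ for every regular $g$, and \eqref{eq:wW} is the desired estimate.
\end{proof}

\subsection{Dependence of the effective Hamiltonian on the viscosity}
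We now return to the general setting. To compare two viscosities we mollify a corrector, and let the gain in Jensen's inequality absorb the second-order terms. A related use of the Jensen gap appears in \cite[Section 2]{CCCPQ}, for spatially homogeneous equations. For Tonelli Hamiltonians and $A=I$, part (i) below is due to \cite{TZ}, with a different proof.

\begin{lem}\label{lem:Hbar}
Assume $(\cH_1)$. Let $\nu$ be admissible and let $p\in B_K$.
\begin{itemize}
\item[(i)] If $\nu\le1$ and $(\cH_3)$ holds, then $|\ol H_\nu(p)-\ol H_0(p)|\le C\nu^\kappa$.
\item[(ii)] If $\nu>1$, so that $A=I$, then $|\ol H_\nu(p)-\ol H_\infty(p)|\le C/\nu$.
\end{itemize}
\end{lem}

\begin{proof}
We work with the smooth approximations of Proposition \ref{prop:grad}. All constants are uniform along the sequence.

(i) It suffices to show that $\ol H_{\nu_2}(p)\le\ol H_{\nu_1}(p)+C\nu^\kappa$ for all $\nu_1,\nu_2\in(0,\nu]$. For $i=1,2$, let $U_i=p\cdot y+v_i$, where $v_i$ solves \eqref{eq:cell} with viscosity $\nu_i$ and $|DU_i|\le M$.

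Take an even mollifier $\rho=\zeta^2$, with $\zeta$ smooth and supported in the unit ball. For $\delta\le1$, let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. Then $\int|D\rho_\delta|^2/\rho_\delta\le C\delta^{-2}$. Set
\[
U=\rho_\delta*U_1,\qquad\Omega(x)^2=\int\rho_\delta(x-y)|DU_1(y)-DU(x)|^2\,dy\le4M^2.
\]
For a bounded Lipschitz matrix field $S$, integration by parts gives
\[
\int\rho_\delta(x-y)\tr\big(S(y)D^2U_1(y)\big)dy=-\sum_{i,k}\int\partial_{y_k}\big(\rho_\delta(x-y)S_{ik}(y)\big)\big(\partial_iU_1(y)-\partial_iU(x)\big)dy.
\]
By the Cauchy--Schwarz inequality, this is at most $C\Omega(x)/\delta$ in absolute value. We use this bound for $S=A$ and for the constant field $S\equiv A(x)$.

Convolve the equation for $U_1$ with $\rho_\delta$. Apply \eqref{eq:J3}, where $Y$ has density $\rho_\delta(x-\cdot)$ and $P=DU_1(Y)$. Since $q\ge2$, we have $\E|P-\E P|^q\ge\Omega^q$. Therefore
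\begin{align*}
H(x,DU)-\nu_2\tr\big(A(x)D^2U\big)&\le\ol H_{\nu_1}(p)+\Lambda\delta^\alpha+C\frac\nu\delta\Omega-\theta\Omega^q\\
&\le\ol H_{\nu_1}(p)+C\big(\delta^\alpha+(\nu/\delta)^{q'}\big).
\end{align*}
The last step uses Young's inequality if $q<\infty$, and $\Omega\le2M$ if $q=\infty$. At a maximum of the periodic function $U-U_2$, the left-hand side is at least $\ol H_{\nu_2}(p)$. Choose $\delta=\nu^{\kappa/\alpha}$, for which $\delta^\alpha=(\nu/\delta)^{q'}=\nu^\kappa$.

(ii) Solve $\Delta v=H(\cdot,p)-\ol H_\infty(p)$ on $\T^n$. The gradient of the Green function is integrable, so $|Dv|\le C$. Hence
\[
\big|H(y,p+Dv/\nu)-\nu\Delta(v/\nu)-\ol H_\infty(p)\big|\le C/\nu.
\]
Evaluate this at a maximum and at a minimum of the difference between $v/\nu$ and a solution of \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Part (ii) is \eqref{eq:unif2} with $\nu=1$. Part (iii) follows from \eqref{eq:unif2}, \eqref{eq:stab} and Lemma \ref{lem:Hbar}(ii). Formula \eqref{eq:exact} follows from \eqref{eq:unif2} and from \eqref{eq:stab} with its equality case, since $\eps^\sigma|\log\eps|=O(\eps)$ for $\sigma>1$.

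For (i), put $\tau=\kappa/(1+\kappa)$. As $\alpha\le2$, we have $\kappa\le2\beta/(1+\beta)$, and so $\tau\le2\beta/(1+3\beta)<\beta$. Therefore
\[
t^{1-\beta}\big[\mu\log(2+t/\mu)\big]^\beta\le C\big(\mu+\mu^\tau t^{1-\tau}\big)=C\big(\mu+\eps^\tau(t\nu^\kappa)^{1-\tau}\big)\le C(\eps+t\nu^\kappa).
\]
Now combine \eqref{eq:unifq}, \eqref{eq:stab} and Lemma \ref{lem:Hbar}(i).
\end{proof}

\section{Examples and optimality of the rates}\label{s4}

In this section $A=I$. We construct barriers for \eqref{eq:w}, whose solution is $w(y,t)=u_\eps(\eps y,\eps t)/\eps$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
Let $V=|\sin\pi y_1|^\alpha$. This function is $\alpha$-H\"older if $\alpha\le1$, and $C^{1,\alpha-1}$ if $\alpha>1$. Also $F$ satisfies $(\cH_2)$. Hence $(\cH_3)$ holds. Since $H(y,0)\le0$ and $H(0,p)\ge0$, we have $\ol H_0(0)=0$, and so $u^0\equiv0$. Below, $\eta>0$ is a small constant independent of $\nu$.

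\emph{The term $\eps$.} Put $\psi=\sin^2\pi y_1$. Then $\psi\le V$, $|D\psi|^2\le4\pi^2\psi$ and $-\Delta\psi\le4\pi^2\psi$. Moreover $F(p)\le|p|^2$ for $|p|\le1$. For $\nu\le1$, the function $\underline w=\eta(1-e^{-t})\psi$ therefore satisfies
\[
\partial_t\underline w+\cF[\underline w]\le(\eta+4\pi^2\eta^2+4\pi^2\eta-1)\psi\le0.
\]
By comparison, $u_\eps(\eps e_1/2,1)\ge\eta\eps/2$.

\emph{The term $\nu^\kappa$.} Take $\phi\in C_c^\infty((-2,2))$ with $\phi(r)=r^2$ on $[-1,1]$. Put $\delta=\nu^{\kappa/\alpha}$, so that $\nu=\delta^{1+\alpha-\alpha/q}$. For small $\eps$ we have $\delta\le1/4$. Let $v$ be the periodic function given by
\[
v(y)=\eta\,\delta^{1+\alpha/q}\phi(y_1/\delta)\qquad\text{for }|y_1|\le1/2.
\]
Then $F(Dv)\le C\eta^2\delta^\alpha$ and $\nu\Delta v=\eta\delta^\alpha\phi''(y_1/\delta)$. Since $V\ge\delta^\alpha$ for $\delta\le|y_1|\le1/2$,
\[
\cF[v]\le
\begin{cases}
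(C\eta^2-2\eta)\delta^\alpha,&|y_1|\le\delta,\\
(C\eta^2+C\eta-1)\delta^\alpha,&\delta\le|y_1|\le1/2.
\end{cases}
\]
Thus $\cF[v]\le-\eta\nu^\kappa$ for small $\eta$, and $v-\max v+\eta\nu^\kappa t$ is a subsolution with nonpositive datum. At a maximum point $y$ of $v$ this gives $u_\eps(\eps y,t)\ge\eta\nu^\kappa t$. Together with the first bound, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
\emph{The logarithmic term.} This is the usual vanishing viscosity example; compare \cite[Proposition 4.4]{QSTY}. Take $H=\frac12|p|^2$ and $\varphi=|x_1|$. Then $u^\nu(0,t)=0$ for all $\nu$. The Hopf--Cole formula gives
\begin{equation}\label{eq:HC}
u_\eps(0,t)=-2\mu\log\int_\R\frac{e^{-r^2/(4\mu t)}}{\sqrt{4\pi\mu t}}\,e^{-|r|/(2\mu)}\,dr\ge\mu\log\frac{\pi t}{4\mu}.
\end{equation}
This settles the cases $\sigma=1$ and $\sigma\le1/2$.

\emph{The term $\eps^{1-\sigma}$.} For $1/2<\sigma<1$, take $\varphi=0$ and
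\[
H=\tfrac12|p|^2+p_1\sin2\pi y_1+\cos2\pi y_1.
\]
Then $u^\infty\equiv0$. Let $v_1,v_2$ be periodic functions of $y_1$ with
\[
v_1'=\frac{\sin2\pi y_1}{2\pi},\qquad v_2''=\frac{\sin^22\pi y_1-\frac12}{2\pi}.
\]
The function $v=v_1/\nu+v_2/\nu^2$ satisfies $\cF[v]=\frac1{4\pi\nu}+O(\nu^{-2})$. By comparison,
\[
u_\eps(x,1)=-\frac1{4\pi\nu}+O\big(\nu^{-2}+\eps/\nu\big).
\]
So the error is at least $c\,\eps^{1-\sigma}$, which dominates $\eps^\sigma|\log\eps|$ in this range.
\end{proof}

The subsolution $\underline w$ with $\nu=0$, together with \eqref{eq:HC}, also shows that neither term of \eqref{eq:unif2} can be improved.

\appendix
\section{Proof of the gradient estimate}\label{app}

We prove Proposition \ref{prop:grad}. Case (a) uses the concave modulus technique of Ishii and Lions \cite{IL}, and case (b) uses Bernstein's method.

\medskip
\noindent\emph{Step 1: approximation.} Let $H^j$ and $\Sigma^j$ be mollifications of $H$ and $\Sigma$ at scale $1/j$, taking $\Sigma=I$ when $A=I$. Put
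\[
A^j=\frac{\Sigma^j(\Sigma^j)^T+j^{-1}I}{1+j^{-1}}.
\]
This matrix again has a smooth, rectangular square root with a uniform Lipschitz bound. If $\nu=0$, take $\nu_j\downarrow0$. We drop the index $j$.

Multiply $H$ by a cutoff in $p$ that equals $1$ on $B_{M+1}$, where $M$ is chosen below. For smooth $g$ that is $N\Z^n$-periodic for some integer $N$, problem \eqref{eq:w} then has a global smooth solution \cite{LSU}. We show that $|Dw|\le M$ for all $N$ and all large $j$, so that the cutoff is inactive.

General data are reached by mollifying $g$ and composing it with $y\mapsto(N\vartheta(y_i/N))_{i\le n}$. Here $\vartheta$ is smooth and $1$-periodic, $|\vartheta'|\le1$, and $\vartheta(r)=r$ near $0$. This preserves the bound on $Dg$ and increases the bound on $D^2g$ by $O(1/N)$. The limit as $N\to\infty$ is classical for $t>0$ by interior regularity.

\medskip
\noindent\emph{Step 2: case (a).} Given $L\ge K$ and $\rho>0$, define
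\[
\omega(r)=L\Big(2r-\frac{r^2}{2\rho}\Big)\quad(r\le\rho),\qquad\omega(r)=L\Big(r+\frac\rho2\Big)\quad(r\ge\rho).
\]
This function is concave and $C^1$, with $L\le\omega'\le2L$. Suppose that $2L\le M$ and
\begin{equation}\label{eq:osc}
\sup\big\{|H(x,p)-H(y,p)|:|x-y|\le\rho,\ |p|\le2L\big\}<4\nu L/\rho.
\end{equation}
Put $\Phi(x,y,t)=w(x,t)-w(y,t)-\omega(|x-y|)$. If $\Phi\le0$, then $|Dw|\le2L$.

Otherwise, by periodicity, $\Phi$ has a positive maximum over some time interval $[0,T]$. It is attained at a point with $t>0$ and $r=|x-y|>0$. Suppose that $r<\rho$. Then $Dw(x,t)=Dw(y,t)\in B_{2L}$ and $\partial_tw(x,t)\ge\partial_tw(y,t)$. Move $x$ and $y$ in opposite directions along $x-y$, and together in the orthogonal directions. This gives
\[
\Delta w(x,t)-\Delta w(y,t)\le4\omega''(r)=-4L/\rho.
\]
Subtracting the equations at $x$ and $y$ contradicts \eqref{eq:osc}. It therefore suffices to choose $L$ and $\rho$ so that \eqref{eq:osc} holds and no positive maximum has $r\ge\rho$.

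\emph{Large $\nu$.} Take $\rho=\sqrt n$ and $L=3K+1$. Then \eqref{eq:osc} holds for large $\nu$. If $r\ge\rho$, pick $z\in\Z^n$ with $|x-y-z|\le\sqrt n/2$. Comparison gives $w(x,t)-w(x-z,t)\le K|z|$, so
\[
\Phi(x-z,y,t)-\Phi(x,y,t)\ge L(r-\sqrt n/2)-K(r+\sqrt n/2)>0.
\]
This contradicts maximality.

\emph{Small $\nu$, with $\nu|D^2g|\le c_nK$.} Comparison gives $|\partial_tw|\le C_0$, where $C_0=C_0(H,n,K)$. By convexity and coercivity, $H\ge c|p|-C_1$ for some $c>0$. Take $\rho=2n\nu/c$. At a maximum with $r\ge\rho$, the point $x$ maximizes $w(\cdot,t)-L|\cdot-y|$. Hence $|Dw(x,t)|=L$ and $\nu\Delta w(x,t)\le n\nu L/\rho=cL/2$. The equation gives
\[
cL-C_1\le cL/2+C_0,
\]
which fails for a large $L=L_1(H,n,K)$. With this $L_1$ fixed, the right-hand side of \eqref{eq:osc} does not depend on $\nu$. So \eqref{eq:osc} holds for small $\nu$, by uniform continuity of $H$. Thus $|Dw|\le2L_1$.

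\emph{Small $\nu$, general $g$.} Compare $w$ with the solution whose datum is $g$ mollified at scale $\nu$. By the previous case,
\[
w(x,t)-w(y,t)\le2L_1|x-y|+2K\nu.
\]
Take $\rho=\nu$ and $L=2L_1+2K$. Then $\Phi\le0$ wherever $r\ge\rho$, and \eqref{eq:osc} again holds for small $\nu$.

These three cases fix $M$, and then $\nu_0$, uniformly in $j$.

\medskip
\noindent\emph{Step 3: case (b).} Comparison gives $|\partial_tw|\le C_0$, where $C_0$ depends only on $H,n,K$ and the bound on $D^2g$. Suppose that $|Dw|$ first reaches the value $M>K$ at $(y,t)$. Put $p=Dw(y,t)$, and let $X$ be the Frobenius norm of $\Sigma^TD^2w$ at this point.

The function $\phi=\frac12|Dw|^2$ satisfies
\[
\partial_t\phi+D_pH\cdot D\phi-\nu\tr(AD^2\phi)=-D_yH\cdot Dw-\nu|\Sigma^TD^2w|^2+\nu\sum_k\partial_kw\,\tr(\partial_kA\,D^2w).
\]
The left-hand side is nonnegative at $(y,t)$. Hence
\[
\nu X^2\le-D_yH\cdot p+2\nu C_\Sigma MX,
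\]
where $C_\Sigma$ is a dimensional multiple of the Lipschitz constant of $\Sigma$. Since $\tr A\le n$, the equation gives $(H+\partial_tw)^2\le n\nu^2X^2$.

For large $M$ and then large $j$, the condition in (b) gives $-nD_yH\cdot p\le\frac n{n+1}H^2+1$ on $\{|p|=M\}$. Using Young's inequality with $\tau=1/(2n+2)$, and $\nu\le1$, we obtain
\[
(1-\tau)(H+\partial_tw)^2\le\frac n{n+1}H^2+1+\frac n\tau C_\Sigma^2M^2.
\]
As $1-\tau>n/(n+1)$, it follows that $H(y,p)^2\le C(1+C_\Sigma^2M^2)$. This is impossible for large $M$, because $H$ is coercive and either $C_\Sigma=0$ or $H$ is superlinear.

\medskip
\noindent\emph{Step 4: the cell problem.} Take $g(y)=p\cdot y$ with $p\in B_K$. Then $w-p\cdot y$ is $\Z^n$-periodic. The function $\partial_tw$ solves a linear, uniformly parabolic equation on $\T^n$ with bounded coefficients and no zeroth-order term. By the maximum principle and Harnack's inequality, it converges exponentially fast to a constant $-\ol H_\nu(p)$. Hence $w-p\cdot y+t\ol H_\nu(p)$ converges uniformly to a solution $v$ of \eqref{eq:cell} with $|p+Dv|\le M$. This solution is smooth by elliptic regularity.

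Finally, let $j\to\infty$. The Arzel\`a--Ascoli theorem and the stability of viscosity solutions give (1) and (2) for the original coefficients. \qed

\end{document}
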